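\documentclass[11pt, reqno]{amsproc}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cp}{Cap}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{stassm}[equation]{Standing assumptions}

\begin{document}

\title[Irreducibility, warped products, and $D^{1,p}=N^{1,p}+\R$]
{Irreducibility, warped products, and exact conditions for the identity $D^{1,p}=N^{1,p}+\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

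\begin{abstract}
Kangasniemi, Kline, Shanmugalingam and Speight proved that the solid hyperbolic filling $\H_{\alpha,\beta}(Y)$ satisfies $D^{1,p}=N^{1,p}+\R$ for $p\le\beta/\alpha$, provided that $Y$ supports a local Poincar\'e inequality. We determine what happens for an arbitrary length metric measure space $Y$. The identity holds if and only if $p\le\beta/\alpha$ and every function of zero $p$-energy on $Y$ is constant, and the best constant in the associated global Sobolev--Poincar\'e inequality is then $p/\beta$. We also describe the $L^p$ boundary values of $D^{1,p}$ for every $p$. More generally, we give necessary and sufficient conditions on $X$, $Y$ and $\varphi$ for a warped product $X\times_\varphi Y$ to support a global Sobolev--Poincar\'e inequality.
\end{abstract}

\maketitle

\noindent{\small Mathematics Subject Classification (2020): Primary: 46E36. Secondary: 30L15, 31C15, 46B70.}

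\tableofcontents

\section{Introduction}

Let $1\le p<\infty$. On a metric measure space $Z$, the \emph{Dirichlet--Sobolev class} $D^{1,p}(Z)$ is formed by the functions that are integrable over balls and have an upper gradient in $L^p(Z)$, and the \emph{Newtonian class} is $N^{1,p}(Z)=D^{1,p}(Z)\cap L^p(Z)$. When $Z$ has infinite measure, the identity
\begin{equation}\label{eq:id}
D^{1,p}(Z)=N^{1,p}(Z)+\R
\end{equation}
says that a function of finite energy carries no data at infinity other than a single constant.

Gibara, Kangasniemi and Shanmugalingam \cite{GKS} showed that \eqref{eq:id} fails for several large classes of spaces. On the hyperbolic space $\H^n$ it holds exactly when $p\le n-1$; see \cite[Theorem 5.8]{Str}, \cite{Pan} and \cite{GKS}. For Riemannian warped cylinders the question belongs to $L^p$-cohomology, which is related to one-dimensional Hardy inequalities in \cite{GKSh,Kop}.

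The work closest to ours is that of Kangasniemi, Kline, Shanmugalingam and Speight \cite{KKSS}. They gave sufficient conditions for \eqref{eq:id} on warped products of metric measure spaces, and used them to construct Gromov hyperbolic spaces on which \eqref{eq:id} holds up to a prescribed exponent. The geometric part of that paper was extended in \cite{KSSW}. The positive results on \eqref{eq:id} in \cite{KKSS} assume a Poincar\'e inequality on the fiber of the warped product. In this article we drop that assumption and find conditions that are both necessary and sufficient.

\subsection{Warped products and solid hyperbolic fillings}

Throughout, $X$ and $Y$ are length metric measure spaces, $\varphi\colon X\to[0,\infty)$ is continuous, and $F=\varphi^{-1}(\{0\})$ has measure zero. The \emph{warped product} $X\times_\varphi Y$ is obtained from $X\times Y$ by multiplying speeds in the $Y$-direction by $\varphi(x)$, so that the fibers over $F$ collapse to points. It carries the product measure. For $\alpha,\beta>0$, the two \emph{solid hyperbolic fillings} of \cite{KKSS} are the warped products with $X=[0,\infty)$ and
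\begin{align*}
\H_{\alpha,\beta}(Y)&:\quad \varphi(t)=\sinh^\alpha t, & d\mu_X&=\sinh^\beta t\,dt,\\
\H^\circ_{\alpha,\beta}(Y)&:\quad \varphi(t)=e^{\alpha t}, & d\mu_X&=e^{\beta t}\,dt.
\end{align*}
By \cite[Theorem 1.3]{KKSS}, if $\mu_Y(Y)<\infty$ and $p\le\beta/\alpha$, both fillings satisfy \eqref{eq:id} under the following \emph{$\infty$-weak local Poincar\'e inequality}: each $y\in Y$ is the center of a ball $B$ such that
\begin{equation}\label{eq:weakPI}
\norm{f-f_B}_{L^p(B)}\le C_y\norm{g}_{L^p(Y)}
\end{equation}
whenever $f$ is integrable over balls and $g$ is an upper gradient of $f$. It is also shown there that \eqref{eq:id} fails for $p>\beta/\alpha$, unless $Y$ is a point.

\subsection{Main results}

We write $\norm{u}_p$ for the $L^p$-norm of $u$ over its whole domain, and $E(u)$ for the infimum of $\norm{g}_p$ over the upper gradients $g$ of $u$.

\begin{defn}
A space $W$ is a \emph{$(p,p)$-Sobolev--Poincar\'e space with constant $C$} if for every $u\in D^{1,p}(W)$ there is $c\in\R$ with $\norm{u-c}_p\le CE(u)$. It is \emph{$p$-irreducible} if every $u\in D^{1,p}(W)$ with $E(u)=0$ is constant almost everywhere.
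\end{defn}

The first notion is that of \cite{KKSS}; as $p$ is fixed, we usually omit the prefix $(p,p)$. The second is borrowed from the theory of Dirichlet forms \cite{FOT}. It is purely qualitative: $W$ cannot be split into two sets of positive measure that are joined only by a curve family of zero $p$-modulus (Lemma~\ref{lem:zero}).

\begin{theorem}\label{thm:filling}
Let $Y$ have at least two points. Let $Z=\H^\circ_{\alpha,\beta}(Y)$, or let $Z=\H_{\alpha,\beta}(Y)$ and $\mu_Y(Y)<\infty$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] $D^{1,p}(Z)=N^{1,p}(Z)+\R$.
\item[(b)] $Z$ is a $(p,p)$-Sobolev--Poincar\'e space.
\item[(c)] $p\le\beta/\alpha$ and $Y$ is $p$-irreducible.
\end{enumerate}
When they hold, the best constant in (b) is $p/\beta$. For $p$-irreducible $Y$, all of this is also true for $Z=\H_{\alpha,\beta}(Y)$ with $\mu_Y(Y)=\infty$.
\end{theorem}

Condition \eqref{eq:weakPI} implies $p$-irreducibility, but there is a compact geodesic space that is $p$-irreducible for all $p$ and fails \eqref{eq:weakPI} on every ball (Example~\ref{ex:torus}). The last assertion removes the finiteness assumption on $\mu_Y$ from \cite[Theorem 1.3]{KKSS}, a possibility raised in the introduction of that paper. For $\H^n$, the value $p/(n-1)$ is the known best constant for compactly supported functions; see e.g.\ \cite{NN}.

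Without \eqref{eq:weakPI}, the range of exponents can have a lower threshold as well as an upper one.

\begin{corollary}\label{cor:range}
For $Z$ as in the first part of Theorem~\ref{thm:filling}, the set of $p$ for which \eqref{eq:id} holds is empty or is an interval $[q,\beta/\alpha]$ or $(q,\beta/\alpha]$ with $1\le q\le\beta/\alpha$. Each of these sets occurs with $Y$ a weighted compact interval. In particular, \eqref{eq:id} can hold for exactly one exponent.
\end{corollary}

The next result explains the threshold: $\beta/(\alpha p)$ is the order of smoothness of the boundary values. For $f\in L^p(Y)$ and $s>0$, let
\[
K(s,f)=\inf\{\norm{f-h}_p+sE(h):h\in N^{1,p}(Y)\}.
\]

\begin{theorem}\label{thm:trace}
Let $Z=\H_{\alpha,\beta}(Y)$ or $Z=\H^\circ_{\alpha,\beta}(Y)$, and let $\theta=\beta/(\alpha p)$. For $u\in D^{1,p}(Z)$, the limit $Tu(y)=\lim_{t\to\infty}u(t,y)$ exists and is finite for a.e.\ $y$, and $u\in N^{1,p}(Z)$ if and only if $Tu=0$ a.e. A function $f\in L^p(Y)$ equals $Tu$ for some $u\in D^{1,p}(Z)$ if and only if
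\begin{equation}\label{eq:interp}
\int_0^1\bigl(s^{-\theta}K(s,f)\bigr)^p\,\frac{ds}{s}<\infty .
\end{equation}
If $\theta\ge1$, this happens exactly when $f$ has a representative with $E(f)=0$.
\end{theorem}

For $\theta<1$, condition \eqref{eq:interp} defines the real interpolation space $(L^p(Y),N^{1,p}(Y))_{\theta,p}$. Under doubling and Poincar\'e assumptions, spaces of this kind are identified with Besov spaces in \cite{GoKS}. The proof of Theorem~\ref{thm:trace} adapts the trace method of Lions; see \cite{BL}.

We now turn to general warped products. In the statements of necessity we assume that
\begin{equation}\label{eq:T}
\mu_Y(Y)<\infty\quad\text{or}\quad F=\emptyset .
\end{equation}
This is automatic if the balls of $X\times_\varphi Y$ have finite measure. Define
\[
\Cp_p(F)=\inf_v\bigl(\norm{v}_p^p+E(v)^p\bigr),\qquad
\Cp_{p,\varphi}=\inf_v\bigl(\norm{v}_p^p+E(v)^p+\norm{(1-v)/\varphi}_p^p\bigr),
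\]
where $v$ runs over the functions in $N^{1,p}(X)$ with $v=1$ on $F$, and $\inf\emptyset=\infty$.

\begin{theorem}\label{thm:capacity}
Let $X$ be a $(p,p)$-Sobolev--Poincar\'e space with constant $C_X$ and $\mu_X(X)=\infty$. Let $Y$ have at least two points, assume \eqref{eq:T}, and let $Z=X\times_\varphi Y$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] $D^{1,p}(Z)=N^{1,p}(Z)+\R$.
\item[(b)] $Z$ is a $(p,p)$-Sobolev--Poincar\'e space with constant $C_X$.
\item[(c)] Either $\Cp_p(F)=\infty$, or $\Cp_{p,\varphi}=\infty$ and $Y$ is $p$-irreducible.
\end{enumerate}
The implications (c)$\Rightarrow$(b)$\Leftrightarrow$(a) do not require \eqref{eq:T}.
\end{theorem}

This contains \cite[Theorems 1.6 and 5.1]{KKSS}; see Remark~\ref{rem:compare} and Example~\ref{ex:zeros}.

The hypothesis on $X$ can be dropped as well. Let $\B_0$ be the set of bounded functions in $D^{1,p}(X)$ that vanish on $F$. We consider three Hardy-type conditions on the pair $(X,\varphi)$, each asserting the existence of a constant $C$:
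\begin{align}
\norm{a}_p&\le CE(a) &&\text{for all }a\in\B_0;\tag{H0}\\
\norm{a}_p&\le CE(a) &&\text{for all }a\in\B_0\text{ with }a/\varphi\in L^p(X);\tag{H1}\\
\norm{a}_p&\le C\bigl(E(a)+\norm{a/\varphi}_p\bigr) &&\text{for all }a\in\B_0.\tag{H2}
\end{align}
Clearly (H0)$\Rightarrow$(H1)$\Rightarrow$(H2). We say that $Y$ has \emph{positive bottom of the spectrum} if there is $C_Y$ with $\norm{v}_p\le C_YE(v)$ for all $v\in N^{1,p}(Y)$.

\begin{theorem}\label{thm:general}
Let $Y$ have at least two points, assume \eqref{eq:T}, and let $Z=X\times_\varphi Y$.
\begin{enumerate}
\item[(a)] If $\mu_Y(Y)<\infty$, then $Z$ is a $(p,p)$-Sobolev--Poincar\'e space if and only if $X$ is one and at least one of the following is true:
\begin{itemize}
\item \textup{(H0)} holds;
\item \textup{(H1)} holds and $Y$ is $p$-irreducible;
\item \textup{(H2)} holds and $Y$ is a $(p,p)$-Sobolev--Poincar\'e space.
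\end{itemize}
\item[(b)] If $\mu_Y(Y)=\infty$, then $Z$ is a $(p,p)$-Sobolev--Poincar\'e space if and only if $X$ and $Y$ are $p$-irreducible and at least one of the following is true:
\begin{itemize}
\item \textup{(H1)} holds;
\item \textup{(H2)} holds and $Y$ is a $(p,p)$-Sobolev--Poincar\'e space;
\item \textup{(H2)} holds, $1/\varphi\notin L^p(X)$, and $Y$ has positive bottom of the spectrum.
\end{itemize}
\end{enumerate}
\end{theorem}

The argument of \cite{KKSS}, which follows Strichartz \cite{Str}, first takes a limit in the $X$-direction and then uses \eqref{eq:weakPI} to show that the limit is constant. We instead apply an inequality on $X$ to a localized version of the scalar function $x\mapsto K(s,u(x,\cdot))$. This function has an upper gradient that does not depend on $s$, and its quotient by $\varphi$ is in $L^p$. When $Y$ is $p$-irreducible, it increases to the oscillation of $u(x,\cdot)$ as $s\to\infty$. Thus no quantitative information about $Y$ is needed.

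Our last result relates the inequality to the identity in general. It is an upper gradient analogue of a theorem of Wang \cite{Wang} on Dirichlet forms, which followed work of Miclo \cite{Mic}.

\begin{theorem}\label{thm:gap}
Let $1<p<\infty$. A metric measure space is a $(p,p)$-Sobolev--Poincar\'e space if and only if it is $p$-irreducible and satisfies \eqref{eq:id}.
\end{theorem}

Hence Theorem~\ref{thm:general} also characterizes \eqref{eq:id} whenever $p>1$ and $Z$ is a $p$-irreducible metric measure space. If $p=1$ or $Z$ is not $p$-irreducible, the identity can be strictly weaker than the inequality. In those cases we characterize the identity only in the setting of Theorem~\ref{thm:capacity}, which includes the fillings.

\section{Background}

\subsection{Conventions and standing assumptions}

\begin{stassm}
As in \cite{KKSS}, a \emph{metric measure space} is separable and carries a Borel regular measure that is positive and finite on balls. The factors $X$ and $Y$ are length spaces of this kind. We allow $Z=X\times_\varphi Y$ to have balls of infinite measure, and require functions in $D^{1,p}(Z)$ to be integrable over the balls of finite measure. We use the convention $0\cdot\infty=0$.
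\end{stassm}

The distance $d_\varphi$ on $Z$ is the infimum of the lengths
\[
\int\norm{(|\gamma_X'|,\varphi(\gamma_X)|\gamma_Y'|)}\,dt
\]
of absolutely continuous curves $\gamma=(\gamma_X,\gamma_Y)$ joining two given points. Here $\norm{\cdot}$ is any norm on $\R^2$ that is increasing in each coordinate on $[0,\infty)^2$ and has $\norm{(1,0)}=\norm{(0,1)}=1$. We need only the following estimates from \cite[Lemma 3.3]{KKSS}. First,
\begin{equation}\label{eq:d1}
d_X(x,x')\le d_\varphi((x,y),(x',y'))\le d_X(x,x')+\varphi(x)d_Y(y,y').
\end{equation}
Second, for $x_0\notin F$ and $0<\eps<1$ there is $r>0$ such that
\begin{equation}\label{eq:d2}
d_\varphi((x,y),(x',y'))\ge\min\{r,(1-\eps)\varphi(x_0)d_Y(y,y')\}\quad\text{if }d_X(x,x_0)<r.
\end{equation}
Thus $(X\setminus F)\times Y$ is an open subset of $Z$ with the product topology. Each of its points is the center of a ball of finite measure, so functions in $D^{1,p}(Z)$ are finite a.e. We regard functions on $Z$ as functions on $X\times Y$ that are constant on the fibers over $F$. This respects measurability and integrals \cite[Lemma 4.1]{KKSS}. We write $u_x=u(x,\cdot)$ and $(a\otimes f)(x,y)=a(x)f(y)$.

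By \eqref{eq:d1}, the map $x\mapsto(x,y)$ is isometric and the map $y\mapsto(x,y)$ is $\varphi(x)$-Lipschitz. Hence, if $g$ is an upper gradient of $u$ on $Z$, then for all $y\in Y$ and $x\notin F$,
\begin{equation}\label{eq:slices}
g(\cdot,y)\text{ and }\varphi(x)g(x,\cdot)\text{ are upper gradients of }u(\cdot,y)\text{ and }u_x,\text{ respectively.}
\end{equation}

\subsection{Function spaces}

We use the following standard facts on a metric measure space $W$; see \cite{BB,HKST}. Each $u\in D^{1,p}(W)$ has a minimal $p$-weak upper gradient $g_u$, which we take to be Borel, and $E(u)=\norm{g_u}_p$. These gradients are local and satisfy the Leibniz and chain inequalities. The space $N^{1,p}(W)$ is complete, and the truncations of each of its elements converge to that element. If $u$ is real-valued, there is a non-negative Borel function $\rho_u\in L^p(W)$ such that, for every Lipschitz curve $\sigma$ with $\int_\sigma\rho_u\,ds<\infty$,
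\begin{equation}\label{eq:AC}
u\circ\sigma\text{ is absolutely continuous and }|(u\circ\sigma)'|\le g_u(\sigma)|\sigma'|\text{ a.e.}
\end{equation}

In the next two lemmas, $W$ is a metric measure space or a warped product. Let $\B(W)$ be the set of bounded functions in $D^{1,p}(W)$, and put
\[
\osc_Au=\inf_{c\in\R}\norm{u-c}_{L^p(A)}.
\]
If $u$ is bounded, the infimum is attained at some $|c|\le\sup|u|$. By Fatou's lemma it follows that $\osc_{A_k}u\uparrow\osc_Wu$ whenever $A_k\uparrow W$.

\begin{lemma}\label{lem:bounded}
If $\osc_Wu\le CE(u)$ for all $u\in\B(W)$, then $W$ is a Sobolev--Poincar\'e space with constant $C$. If every $u\in\B(W)$ with $E(u)=0$ is a.e.\ constant, then $W$ is $p$-irreducible.
\end{lemma}

\begin{proof}
Let $u\in D^{1,p}(W)$, and let $u_n$ be its truncation at $\pm n$, so that $E(u_n)\le E(u)$. The second claim is now clear. For the first, choose $c_n$ with $\norm{u_n-c_n}_p\le CE(u)$. Since $u$ is bounded on some set of positive finite measure, the sequence $(c_n)$ is bounded. Pass to a convergent subsequence and apply Fatou's lemma.
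\end{proof}

\begin{lemma}\label{lem:zero}
\begin{enumerate}
\item[(a)] A real-valued function $f$ on $W$ has $E(f)=0$ if and only if there is a non-negative Borel function $\rho\in L^p(W)$ such that $f$ has equal values at the ends of every rectifiable curve $\gamma$ with $\int_\gamma\rho\,ds<\infty$.
\item[(b)] $W$ fails to be $p$-irreducible if and only if there is a measurable set $A$ such that $A$ and $W\setminus A$ have positive measure and the curves joining them have zero $p$-modulus.
\item[(c)] Let $W$ be $p$-irreducible, and let $f_n\in\B(W)$ be uniformly bounded with $E(f_n)\to0$. Then there are convex combinations $\tilde f_n$ of $\{f_m:m\ge n\}$ that converge a.e.\ to a constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $\rho$, each $\eps\rho$ with $\eps>0$ is an upper gradient of $f$. Conversely, take $\rho=\sum g_n$, where $g_n$ are upper gradients of $f$ with $\norm{g_n}_p\le2^{-n}$.

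(b) A curve family has zero $p$-modulus exactly when some non-negative Borel function in $L^p$ has infinite integral over all of its members. Apply (a), with $A=\{f>c\}$ in one direction and $f=\chi_A$ in the other.

(c) Let $\nu$ be a probability measure equivalent to $\mu_W$. Weak compactness in $L^2(\nu)$ and Mazur's lemma give convex combinations $\tilde f_n$ that converge a.e. Passing to a subsequence, we may assume that they have upper gradients $g_n$ with $\sum\norm{g_n}_p<\infty$. Then $f=\limsup\tilde f_n$ satisfies the condition in (a) with $\rho=\sum g_n$. Hence $f$ is a.e.\ constant.
\end{proof}

\subsection{A localized $K$-functional}

If $\mu_Y(Y)<\infty$, let $Y_k=Y$ for all $k\ge1$. Otherwise fix $y_0\in Y$ and let $Y_k=B(y_0,k)$. For $f\in L^p(Y_k)$ and $s>0$, put
\[
K_k(s,f)=\inf\{\norm{f-h}_{L^p(Y_k)}+sE(h):h\in\B(Y)\}.
\]
The functionals $K_k(s,\cdot)$ and $\osc_{Y_k}$ are $1$-Lipschitz on $L^p(Y_k)$. For bounded measurable $f$ on $Y$, the quantity $K_k(s,f)$ is non-decreasing in $s$ and $k$, and
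\begin{equation}\label{eq:Kbound}
K_k(s,f)\le\min\{sE(f),\osc_{Y_k}f\}.
\end{equation}

\begin{lemma}\label{lem:K}
Let $Y$ be $p$-irreducible, and let $f$ be bounded and measurable on $Y$.
\begin{enumerate}
\item[(a)] For each $k$, we have $K_k(s,f)\uparrow\osc_{Y_k}f$ as $s\to\infty$.
\item[(b)] Suppose that $\mu_Y(Y)=\infty$ and that $\norm{v}_p\le C_YE(v)$ for all $v\in N^{1,p}(Y)$. If $n^{-1}\sup_kK_k(n,f)\to0$ as $n\to\infty$, then $\osc_Yf\le C_YE(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $L$ be the limit, so that $L\le\osc_{Y_k}f<\infty$. Choose $h_n\in\B(Y)$ with
\[
\norm{f-h_n}_{L^p(Y_k)}+nE(h_n)\le L+1/n.
\]
Truncating, we may assume that $|h_n|\le\sup|f|$. By Lemma~\ref{lem:zero}(c) and Fatou's lemma, there is a constant $c$ with $\norm{f-c}_{L^p(Y_k)}\le L$.

(b) We may assume that $E(f)<\infty$. Put $\eps_n=n^{-1}(1+\sup_jK_j(n,f))$, so that $\eps_n\to0$. Given $k$ and $n$, choose $h\in\B(Y)$ with
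\[
n^{-1}\norm{f-h}_{L^p(Y_{k+n})}+E(h)\le\eps_n .
\]
Let $\eta(y)=\min\{1,(k+n-d_Y(y,y_0))_+/n\}$ and $v=\eta(f-h)\in N^{1,p}(Y)$. The Leibniz inequality gives $E(v)\le E(f)+\eps_n$. Since $v=f-h$ on $Y_k$, we obtain
\[
K_k(s,f)\le\norm{v}_p+sE(h)\le C_Y(E(f)+\eps_n)+s\eps_n .
\]
Let $n\to\infty$, then $s\to\infty$ using (a), and finally $k\to\infty$.
\end{proof}

\section{Slices and products of functions}

In this section $Z=X\times_\varphi Y$, and \eqref{eq:T} is assumed only where stated. We first pass from functions on $Z$ to scalar functions on $X$.

\begin{lemma}\label{lem:slice}
Let $u\in\B(Z)$ have an upper gradient $g\in L^p(Z)$, and let $X_0$ be the set of $x\in X$ for which $u_x$ is measurable. Then $X_0$ contains $F$ and has full measure, and there is a Borel function $G\colon X\to[0,\infty]$ with $\norm{G}_p=\norm{g}_p$ and the following properties.
\begin{enumerate}
\item[(i)] $E(u_x)\le\varphi(x)G(x)$ for $x\in X_0$.
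\item[(ii)] If $\sigma$ is a non-constant rectifiable curve from $x$ to $x'$ with $\int_\sigma G\,ds<\infty$, then $x,x'\in X_0$ and $\norm{u_x-u_{x'}}_p\le\int_\sigma G\,ds$.
\item[(iii)] Let $\Phi\colon L^p(Y_k)\to\R$ be $L$-Lipschitz with $L>0$. Then $x\mapsto\Phi(u_x)$, extended by zero outside $X_0$, belongs to $\B(X)$ and has $LG$ as an upper gradient.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in F$ the function $u_x$ is constant. By Fubini's theorem, $X\setminus X_0$ lies in a Borel null set $N$. Put $G=\infty$ on $N$ and $G(x)=\norm{g(x,\cdot)}_p$ elsewhere. Then (i) follows from \eqref{eq:slices}.

In (ii), \eqref{eq:slices} gives $|u_x-u_{x'}|\le H_\sigma$, where $H_\sigma(y)=\int_\sigma g(\cdot,y)\,ds$. Minkowski's integral inequality gives $\norm{H_\sigma}_p\le\int_\sigma G\,ds$. The same is true for every subcurve of $\sigma$. Almost every point of $\sigma$, with respect to arc length, lies outside $N$. Using shorter and shorter initial subcurves, we therefore find $x_j\in X_0$ with $u_{x_j}\to u_x$ a.e. Hence $x\in X_0$, and likewise $x'\in X_0$.

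For (iii), note that $L^p(Y_k)$ is separable and that $x\mapsto\norm{u_x-h}_{L^p(Y_k)}$ is measurable for every $h\in L^p(Y_k)$. So $x\mapsto u_x$ is a bounded measurable map from $X_0$ into $L^p(Y_k)$. The claim now follows from (ii).
\end{proof}

In the opposite direction, we need to build functions on $Z$ from functions on the factors that may be discontinuous. For a curve $\gamma$ in $Z$, let $U_\gamma$ be the relatively open set of times at which $\gamma_X\notin F$. The component $\gamma_Y$ is well defined on $U_\gamma$.

\begin{lemma}\label{lem:curves}
Let $a_i\in\B(X)$ and $f_i\in\B(Y)$, $i=1,2,\dots$. There is a non-negative Borel function $\rho\in L^p(Z)$ with the following property. If $\gamma$ is a rectifiable curve in $Z$, parametrized by arc length, with $\int_\gamma\rho\,ds<\infty$, then $a_i\circ\gamma_X$ and $f_i\circ\gamma_Y$ are locally absolutely continuous on $U_\gamma$, and a.e.\ on $U_\gamma$
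\[
|(a_i\circ\gamma_X)'|\le g_{a_i}(\gamma_X),\qquad |(f_i\circ\gamma_Y)'|\le g_{f_i}(\gamma_Y)/\varphi(\gamma_X).
\]
If $\mu_Y(Y)<\infty$, then $a_i\circ\gamma_X$ is also continuous on the whole parameter interval.
\end{lemma}

\begin{proof}
Summing small multiples of the functions in \eqref{eq:AC}, we obtain $\rho_X\in L^p(X)$ that works for all $a_i$ and $\rho_Y\in L^p(Y)$ that works for all $f_i$. Since balls have finite measure, there are positive continuous functions $\zeta_X\in L^p(X)$ and $\zeta_Y\in L^p(Y)$. We take $\zeta_Y=1$ if $\mu_Y(Y)<\infty$. Set
\[
\rho(x,y)=\zeta_Y(y)\rho_X(x)+\zeta_X(x)\rho_Y(y)\quad\text{for }x\notin F,
\]
and $\rho(x,y)=\rho_X(x)$ for $x\in F$.

By \eqref{eq:d1}, $\gamma_X$ is $1$-Lipschitz. By \eqref{eq:d2}, $\gamma_Y$ is locally Lipschitz on $U_\gamma$, with $\varphi(\gamma_X)|\gamma_Y'|\le1$ a.e. On a compact interval $J\subset U_\gamma$, the functions $\zeta_X\circ\gamma_X$ and $\zeta_Y\circ\gamma_Y$ are bounded away from zero. Hence $\rho_X$ and $\rho_Y$ have finite integrals over $\gamma_X|_J$ and $\gamma_Y|_J$, and \eqref{eq:AC} applies. If $\zeta_Y=1$, then $\rho\ge\rho_X$ everywhere, so \eqref{eq:AC} applies to all of $\gamma_X$.
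\end{proof}

The following estimate extends \cite[Lemma 4.7]{KKSS}, which treats Lipschitz factors.

\begin{lemma}\label{lem:product}
Let $a\in\B_0$ and $f\in\B(Y)$. If \eqref{eq:T} holds, or if $a$ is continuous, then
\[
E(a\otimes f)\le E(a)\norm{f}_p+\norm{a/\varphi}_pE(f).
\]
\end{lemma}

\begin{proof}
Choose Borel functions $\bar a\ge|a|$ and $\bar f\ge|f|$ with equality a.e. Let
\[
g(x,y)=g_a(x)\bar f(y)+\bar a(x)g_f(y)/\varphi(x)\quad\text{for }x\notin F,
\]
and let $g=0$ over $F$. Put $u=a\otimes f$, and take $\rho$ and $\gamma$ as in Lemma~\ref{lem:curves}. On $U_\gamma$, the function $u\circ\gamma$ is locally absolutely continuous with $|(u\circ\gamma)'|\le g\circ\gamma$ a.e. Outside $U_\gamma$ it vanishes. It is continuous at such times, because $|u|\le|a|\sup|f|$ and our hypotheses make $a\circ\gamma_X$ continuous. So the values of $u$ at the ends of $\gamma$ differ by at most $\int_\gamma g\,ds$. Consequently $g+\eps\rho$ is an upper gradient of $u$ for every $\eps>0$, and $E(u)\le\norm{g}_p$.
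\end{proof}

\section{Proof of Theorem~\ref{thm:general}}

Sufficiency follows by combining the next two lemmas. Neither of them uses \eqref{eq:T}.

\begin{lemma}\label{lem:fiber}
Assume one of the following:
\begin{enumerate}
\item[(0)] \textup{(H0)} holds;
\item[(1)] \textup{(H1)} holds and $Y$ is $p$-irreducible;
\item[(2)] \textup{(H2)} holds and $Y$ is a Sobolev--Poincar\'e space;
\item[(3)] \textup{(H2)} holds, $1/\varphi\notin L^p(X)$, both $X$ and $Y$ are $p$-irreducible, and $Y$ has infinite measure and positive bottom of the spectrum.
\end{enumerate}
Then there is a constant $C'$ such that
\begin{equation}\label{eq:fiber}
\Bigl(\int_X(\osc_Yu_x)^p\,d\mu_X(x)\Bigr)^{1/p}\le C'E(u)\qquad\text{for all }u\in\B(Z).
\end{equation}
\end{lemma}

\begin{proof}
Let $g\in L^p(Z)$ be an upper gradient of $u$, and take $X_0$ and $G$ from Lemma~\ref{lem:slice}. The functions on $X$ defined below are set equal to zero outside $X_0$. By Lemma~\ref{lem:slice}(iii), the functions
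\[
a_k(x)=\osc_{Y_k}u_x,\qquad a_{k,s}(x)=K_k(s,u_x)
\]
belong to $\B(X)$ and have $G$ as an upper gradient. They lie in $\B_0$, since $u_x$ is constant for $x\in F$. By monotone convergence, it suffices to prove that $\norm{a_k}_p\le C'\norm{G}_p$ with $C'$ independent of $k$, $u$ and $g$.

In case (0), apply (H0) to $a_k$.

In case (1), \eqref{eq:Kbound} and Lemma~\ref{lem:slice}(i) give $a_{k,s}\le s\varphi G$, so $a_{k,s}/\varphi\in L^p(X)$. Thus (H1) yields $\norm{a_{k,s}}_p\le C\norm{G}_p$ for every $s$. Now let $s\to\infty$ and use Lemma~\ref{lem:K}(a).

In cases (2) and (3), we claim that there is a constant $C_Y$, depending only on $Y$, with
\begin{equation}\label{eq:pointwise}
\osc_Yu_x\le C_Y\varphi(x)G(x)\qquad\text{for a.e.\ }x\in X.
\end{equation}
Given this, (H2) yields $\norm{a_k}_p\le C(1+C_Y)\norm{G}_p$. In case (2), the claim is immediate from Lemma~\ref{lem:slice}(i). In case (3), consider the measurable function
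\[
b(x)=\min\Bigl\{1,\ \limsup_{n\to\infty}\frac1n\sup_ka_{k,n}(x)\Bigr\}.
\]
If $x$ and $x'$ are joined by a curve $\sigma$ with $\int_\sigma G\,ds<\infty$, then $|a_{k,n}(x)-a_{k,n}(x')|\le\int_\sigma G\,ds$ for all $k$ and $n$, and so $b(x)=b(x')$. By Lemma~\ref{lem:zero}(a) and the irreducibility of $X$, the function $b$ is a.e.\ constant. Since $b/\varphi\le G\in L^p(X)$ and $1/\varphi\notin L^p(X)$, this constant is zero. Lemma~\ref{lem:K}(b) and Lemma~\ref{lem:slice}(i) now give \eqref{eq:pointwise}.
\end{proof}

\begin{lemma}\label{lem:base}
Suppose that \eqref{eq:fiber} holds. Suppose also that either $\mu_Y(Y)<\infty$ and $X$ is a Sobolev--Poincar\'e space, or $\mu_Y(Y)=\infty$ and $X$ is $p$-irreducible. Then $Z$ is a Sobolev--Poincar\'e space.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bounded}, it is enough to consider $u\in\B(Z)$. Let $g$, $X_0$ and $G$ be as in Lemma~\ref{lem:slice}, and let $m_k(x)$ be the mean of $u_x$ over $Y_k$, extended by zero outside $X_0$. Then $\mu_Y(Y_k)^{-1/p}G$ is an upper gradient of $m_k$.

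If $\mu_Y(Y)<\infty$, then $Y_1=Y$ and $\norm{u_x-m_1(x)}_p\le2\osc_Yu_x$. With $C_X$ the constant of $X$, we obtain
\[
\osc_Zu\le2C'\norm{g}_p+\mu_Y(Y)^{1/p}\osc_Xm_1\le(2C'+C_X)\norm{g}_p .
\]

If $\mu_Y(Y)=\infty$, then $m=\limsup_km_k$ has equal values at the ends of every curve over which $G$ has finite integral. So $m$ equals a constant $c$ a.e. For a.e.\ $x$ there is $c_x$ with $\norm{u_x-c_x}_p=\osc_Yu_x<\infty$. Then
\[
|m_k(x)-c_x|\le\mu_Y(Y_k)^{-1/p}\osc_Yu_x\to0,
\]
and so $c_x=c$ for a.e.\ $x$. Thus \eqref{eq:fiber} reads $\norm{u-c}_p\le C'E(u)$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:general}]
Let $Z$ be a Sobolev--Poincar\'e space with constant $C$. For $a\in\B_0$ and $f\in\B(Y)$, integrating the inequality $\norm{a(x)f-c}_p\ge|a(x)|\osc_Yf$ over $X$ gives
\begin{equation}\label{eq:oscprod}
\osc_Z(a\otimes f)\ge\norm{a}_p\osc_Yf .
\end{equation}
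Let $f\in\B(Y)\cap L^p(Y)$ not be a.e.\ constant. Subtracting a constant, which is zero if $\mu_Y(Y)=\infty$, we arrange that $\norm{f}_p=\osc_Yf$. Then \eqref{eq:oscprod} and Lemma~\ref{lem:product} give
\begin{equation}\label{eq:test}
\norm{a}_p\le C\Bigl(E(a)+\frac{E(f)}{\osc_Yf}\,\norm{a/\varphi}_p\Bigr)\qquad\text{for all }a\in\B_0 .
\end{equation}
Since $Y$ has two points, it carries a non-constant Lipschitz function with bounded support. Using this as $f$, we obtain (H2). If the quotient $E(f)/\osc_Yf$ can be made arbitrarily small, we obtain (H1). If it can be made zero, we obtain (H0).

Suppose that $\mu_Y(Y)<\infty$. The projection $Z\to X$ is $1$-Lipschitz, so $E(a\otimes1)\le\mu_Y(Y)^{1/p}E(a)$ for all $a\in\B(X)$. It follows that $X$ is a Sobolev--Poincar\'e space. If $Y$ is not $p$-irreducible, then \eqref{eq:test} gives (H0). If $Y$ is $p$-irreducible but is not a Sobolev--Poincar\'e space, it gives (H1). In the remaining case, $Y$ is a Sobolev--Poincar\'e space and (H2) holds. This proves (a).

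Suppose that $\mu_Y(Y)=\infty$, so that $F=\emptyset$. By Lemma~\ref{lem:product}, $E(a\otimes1)=0$ when $E(a)=0$, and $E(1\otimes f)=0$ when $E(f)=0$. Hence $X$ and $Y$ are $p$-irreducible. If $1/\varphi\in L^p(X)$, then \eqref{eq:oscprod} and Lemma~\ref{lem:product} with $a=1$ give
\[
\mu_X(X)^{1/p}\osc_Yf\le C\norm{1/\varphi}_pE(f)\qquad\text{for all }f\in\B(Y),
\]
so the second alternative in (b) holds. If $1/\varphi\notin L^p(X)$ and $Y$ has positive bottom of the spectrum, the third holds. If $Y$ does not have positive bottom of the spectrum, then by truncation there are $f\in\B(Y)\cap L^p(Y)$ with $E(f)/\norm{f}_p$ arbitrarily small, and \eqref{eq:test} gives (H1).
\end{proof}

\section{Proof of Theorem~\ref{thm:capacity}}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
We first show that, under the hypotheses on $X$,
\begin{equation}\label{eq:Hcap}
\text{(H0)}\iff\Cp_p(F)=\infty,\qquad \text{(H1)}\iff\text{(H2)}\iff\Cp_{p,\varphi}=\infty .
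\end{equation}
In both capacities we may restrict to $0\le v\le1$. For any such competitor, $a=1-v$ belongs to $\B_0$, and $\norm{a}_p=\infty$ because $\mu_X(X)=\infty$. So (H0) fails if $\Cp_p(F)<\infty$, and (H2) fails if $\Cp_{p,\varphi}<\infty$.

Conversely, let $a\in\B_0$ and choose $c$ with $\norm{a-c}_p\le C_XE(a)$. If $c\ne0$, then $v=1-a/c$ shows that $\Cp_p(F)<\infty$. If also $a/\varphi\in L^p(X)$, it shows that $\Cp_{p,\varphi}<\infty$. So $\Cp_p(F)=\infty$ implies (H0), and $\Cp_{p,\varphi}=\infty$ implies (H1). This proves \eqref{eq:Hcap}.

Clearly (b) implies (a). For the converse we slice in the $X$-direction, as in \cite{KKSS}. Let $u\in\B(Z)$ have an upper gradient $g\in L^p(Z)$, and use (a) to find $c$ with $u-c\in L^p(Z)$. For a.e.\ $y$ we have $u(\cdot,y)-c\in L^p(X)$, and no other constant has this property since $\mu_X(X)=\infty$. Hence $\norm{u(\cdot,y)-c}_p\le C_X\norm{g(\cdot,y)}_p$ by \eqref{eq:slices}. Integrating over $Y$ and using Lemma~\ref{lem:bounded}, we obtain (b).

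If (c) holds, then case (0) or case (1) of Lemma~\ref{lem:fiber} applies by \eqref{eq:Hcap}. As $X$ is a Sobolev--Poincar\'e space, and in particular $p$-irreducible, Lemma~\ref{lem:base} gives (a). We have not yet used \eqref{eq:T}.

Finally, assume (b) and \eqref{eq:T}. Each alternative in Theorem~\ref{thm:general} implies either (H0), or (H2) together with the $p$-irreducibility of $Y$. By \eqref{eq:Hcap}, this is (c).
\end{proof}

\begin{remark}\label{rem:compare}
Since $\min\{1,1/\varphi\}\le|v|+|1-v|/\varphi$, we have
\begin{equation}\label{eq:integral}
\int_X\min\{1,\varphi^{-p}\}\,d\mu_X=\infty\quad\Longrightarrow\quad\Cp_{p,\varphi}=\infty .
\end{equation}
In \cite[Theorems 1.6 and 5.1]{KKSS} it is assumed that $\varphi^{-p}$ is bounded and non-integrable on some measurable set, which makes this integral diverge. It is also assumed that $Y$ satisfies \eqref{eq:weakPI}. Then any $f\in\B(Y)$ with $E(f)=0$ is a.e.\ constant near each point. Since $Y$ is connected and separable and its balls have positive measure, $Y$ is $p$-irreducible. So the hypotheses of those theorems imply condition (c) of Theorem~\ref{thm:capacity}.
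\end{remark}

\section{Proofs of Theorems~\ref{thm:filling} and~\ref{thm:trace}}

In this section $X=[0,\infty)$ and $d\mu_X=w\,dt$, where $(\varphi,w)$ is either $(e^{\alpha t},e^{\beta t})$ or $(\sinh^\alpha t,\sinh^\beta t)$. In both cases $w(t)\le e^{-\beta r}w(t+r)$ for $t,r\ge0$. On $[1,\infty)$, the functions $\varphi$ and $w$ are comparable to $e^{\alpha t}$ and $e^{\beta t}$. We begin with a classical Hardy inequality.

\begin{lemma}\label{lem:hardy}
If a function $a$ on $X$ has an upper gradient $g\in L^p(X)$, then $c=\lim_{t\to\infty}a(t)$ exists in $\R$, and $\norm{a-c}_p\le(p/\beta)\norm{g}_p$.
\end{lemma}

\begin{proof}
Let $H(t)=\int_0^\infty g(t+r)\,dr$. By Minkowski's integral inequality,
\[
\norm{H}_p\le\int_0^\infty\norm{g(\cdot+r)}_p\,dr\le\norm{g}_p\int_0^\infty e^{-\beta r/p}\,dr=\frac p\beta\norm{g}_p .
\]
In particular $H(t)<\infty$ for all $t>0$. So the limit $c$ exists and is finite, and $|a-c|\le H$.
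\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filling}]
By Lemma~\ref{lem:hardy}, Theorem~\ref{thm:capacity} applies with $C_X=p/\beta$. Let $\eta(t)=\min\{1,(t-1)_+\}$. The competitor $v=1-\eta$ shows that $\Cp_p(F)<\infty$, and also that $\Cp_{p,\varphi}<\infty$ when $p>\beta/\alpha$. When $p\le\beta/\alpha$, we have $\Cp_{p,\varphi}=\infty$ by \eqref{eq:integral}. This proves the equivalence of (a), (b) and (c) under \eqref{eq:T}, with the constant $p/\beta$.

Now let $Z=\H_{\alpha,\beta}(Y)$, where $Y$ is $p$-irreducible and $\mu_Y(Y)=\infty$. If $p\le\beta/\alpha$, the last assertion of Theorem~\ref{thm:capacity} still gives (a) and (b) with the constant $p/\beta$. Fix a non-constant Lipschitz function $f$ on $Y$ with bounded support. If $p>\beta/\alpha$, then $\eta\otimes f\in\B(Z)$ by Lemma~\ref{lem:product}, while $\osc_Z(\eta\otimes f)=\infty$ by \eqref{eq:oscprod}. So (a) and (b) fail.

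It remains to show, in all cases, that any constant $C$ in (b) satisfies $C\ge p/\beta$. Let $f$ be as above, and put $a_\kappa(t)=\eta(t)e^{-\kappa t}$ for $\kappa>\beta/p$. As $\kappa\downarrow\beta/p$, we have
\[
\norm{a_\kappa}_p\to\infty,\qquad E(a_\kappa)\le\kappa\norm{a_\kappa}_p+O(1),\qquad\norm{a_\kappa/\varphi}_p=O(1).
\]
Since $a_\kappa\otimes f\in L^p(Z)$ and $Z$ has infinite measure, $\osc_Z(a_\kappa\otimes f)=\norm{a_\kappa}_p\norm{f}_p$. Lemma~\ref{lem:product} therefore gives
\[
\norm{a_\kappa}_p\norm{f}_p\le C\kappa\norm{a_\kappa}_p\norm{f}_p+O(1).
\]
Letting $\kappa\downarrow\beta/p$, we obtain $C\ge p/\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Let $u\in D^{1,p}(Z)$ have an upper gradient $g\in L^p(Z)$. By \eqref{eq:slices} and Lemma~\ref{lem:hardy}, $Tu(y)$ exists and is finite for a.e.\ $y$, and
\begin{equation}\label{eq:uTu}
\int_X\norm{u_t-Tu}_p^p\,d\mu_X(t)\le(p/\beta)^p\norm{g}_p^p .
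\end{equation}
Since $\mu_X(X)=\infty$, it follows that $u\in L^p(Z)$ if and only if $Tu=0$ a.e.

For $f\in L^p(Y)$ we have $K(s,f)\le\norm{f}_p$ and $K(\lambda s,f)\le\max\{1,\lambda\}K(s,f)$. The substitution $s=e^{-\alpha t}$ thus shows that \eqref{eq:interp} is equivalent to each of the conditions
\begin{equation}\label{eq:discrete}
\int_1^\infty K(1/\varphi(t),f)^p\,d\mu_X(t)<\infty,\qquad\sum_{k\ge1}e^{\beta k}K(e^{-\alpha k},f)^p<\infty .
\end{equation}
If $f=Tu\in L^p(Y)$, then for a.e.\ $t$ we have $u_t\in N^{1,p}(Y)$ and, by \eqref{eq:slices},
\[
K(1/\varphi(t),f)\le\norm{u_t-f}_p+\norm{g(t,\cdot)}_p .
\]
Together with \eqref{eq:uTu}, this gives the first condition in \eqref{eq:discrete}.

Conversely, assume the second condition. Bounded functions are dense in $N^{1,p}(Y)$, so we can choose $f_k\in\B(Y)\cap L^p(Y)$, with $f_0=f_1=0$, such that
\[
\sum_{k\ge1}e^{\beta k}\delta_k^p<\infty,\qquad\text{where }\delta_k=\norm{f-f_k}_p+e^{-\alpha k}E(f_k).
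\]
Define
\[
u(t,y)=(k+1-t)f_k(y)+(t-k)f_{k+1}(y)\qquad\text{for }k\le t\le k+1 .
\]
Then $u=0$ for $t\le1$, and $u\in L^p([0,R]\times Y)$ for every $R$. Let $g=0$ for $t<1$. For $k\ge1$ and $k\le t<k+1$, let
\[
g(t,y)=h_k(y)+\frac{g_{f_k}(y)+g_{f_{k+1}}(y)}{\varphi(t)},
\]
where $h_k\ge|f_{k+1}-f_k|$ is Borel with equality a.e. Apply Lemma~\ref{lem:curves} to the functions $f_k$. For each curve $\gamma$ as in that lemma, $u\circ\gamma$ is absolutely continuous and $|(u\circ\gamma)'|\le g\circ\gamma$ a.e. Hence $g+\rho$ is an upper gradient of $u$. Since
\[
\norm{g}_p^p\le C(\alpha,\beta,p)\sum_{k\ge1}e^{\beta k}(\delta_k+\delta_{k+1})^p<\infty,
\]
we have $u\in D^{1,p}(Z)$. Also $f_k\to f$ a.e., because $\sum\norm{f-f_k}_p^p<\infty$. Thus $Tu=f$.

Finally, let $\theta\ge1$. For $s\le1$ we have $sK(1,f)\le K(s,f)\le K(1,f)$, so \eqref{eq:interp} holds if and only if $K(1,f)=0$. By the completeness of $N^{1,p}(Y)$, this means that $f$ has a representative with $E(f)=0$.
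\end{proof}

\section{Examples and proof of Corollary~\ref{cor:range}}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
Let $p<r$, and choose a positive continuous function $\zeta\in L^{pr/(r-p)}(Y)$. If $\rho\in L^r(Y)$, then $\zeta\rho\in L^p(Y)$, and $\rho$ and $\zeta\rho$ have finite integrals over the same curves. By Lemma~\ref{lem:zero}, $p$-irreducibility therefore implies $r$-irreducibility. The first claim now follows from Theorem~\ref{thm:filling}.

For the second, let $q\ge1$ and $\lambda\in\R$. Equip $Y=[-1,1]$ with the measure $\omega(|y|)\,dy$, where
\[
\omega(y)=y^{q-1}\log^\lambda(e/y),\qquad 0<y\le1.
\]
We claim that $Y$ is $p$-irreducible if and only if $\omega^{-1/p}\in L^{p'}(0,1)$, where $p'$ is the conjugate exponent.

If this condition holds, then each $\rho\in L^p(Y)$ is Lebesgue integrable on $[-1,1]$, and Lemma~\ref{lem:zero}(a) applies to every segment. If it fails, the converse of H\"older's inequality gives a non-negative Borel function $\rho\in L^p(Y)$ with $\int_0^1\rho\,dy=\infty$. As $\omega$ is bounded below on $[\eps,1]$, we have $\int_0^\eps\rho\,dy=\infty$ for every $\eps\in(0,1)$. Hence $E(\chi_{(0,1]})=0$, and the claim is proved.

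For $\lambda=q$ the condition holds exactly when $p\ge q$, and for $\lambda=-1$ exactly when $p>q$. This produces all the stated sets, including the empty one.
\end{proof}

\begin{example}\label{ex:torus}
Let $Y$ be the flat torus $\R^2/\mathbb{Z}^2$, and let $\iota\colon\R\to Y$ be a unit speed line of irrational slope, with image $\Lambda$. Let $\mu_Y$ be the push-forward of $(1+s^2)^{-1}ds$ under $\iota$. This measure is finite and has full support. If $\rho\in L^p(Y)$, then $\rho\circ\iota\in L^1_{\mathrm{loc}}(\R)$. By Lemma~\ref{lem:zero}(a), a function of zero energy is constant on $\Lambda$. Thus $Y$ is $p$-irreducible for every $p$, and its fillings satisfy \eqref{eq:id} for all $p\le\beta/\alpha$.

Nevertheless, \eqref{eq:weakPI} fails on every ball $B$. Define $f_n(\iota(s))=\min\{1,(s/n-1)_+\}$, and $f_n=0$ off $\Lambda$. Let $g_n=n^{-1}\chi_{\iota([n,2n])}$ on $\Lambda$, and $g_n=\infty$ off $\Lambda$. A non-constant curve with $\int_\gamma g_n\,ds<\infty$, parametrized by arc length, lies in $\Lambda$ at almost every time. Lift it to $\R^2$. Its coordinate orthogonal to the line is Lipschitz and takes values in a countable set a.e., so it is constant. Hence $\gamma$ runs along $\Lambda$, and it follows that $g_n$ is an upper gradient of $f_n$.

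We have $\norm{g_n}_p^p\le n^{-p-1}$. By equidistribution, there is $c_B>0$ such that, for large $n$, both $B\cap\{f_n=0\}$ and $B\cap\{f_n=1\}$ have measure at least $c_B/n$. Therefore $(\osc_Bf_n)^p\ge2^{-p}c_B/n$, and $\osc_Bf_n/\norm{g_n}_p\to\infty$.

Since $Y$ is bounded, $D^{1,1}(Y)=N^{1,1}(Y)$. So this example also shows that Theorem~\ref{thm:gap} fails for $p=1$.
\end{example}

\begin{example}\label{ex:zeros}
Let $X=[0,\infty)$ with $d\mu_X=e^t\,dt$, and let $\varphi(t)=e^{3t}|\sin\pi t|$. By Lemma~\ref{lem:hardy}, each function in $N^{1,p}(X)$ tends to zero at infinity. As $F$ is unbounded, $\Cp_p(F)=\infty$. Hence $X\times_\varphi Y$ satisfies \eqref{eq:id} for every $p$ and every $Y$. On the other hand,
\[
\int_X\min\{1,\varphi^{-p}\}\,d\mu_X\le\int_X\varphi^{-1/2}\,d\mu_X<\infty .
\]
So the hypothesis on $\varphi$ in \cite[Theorem 1.6]{KKSS} is not necessary either.
\end{example}

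\section{Proof of Theorem~\ref{thm:gap}}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
A Sobolev--Poincar\'e space is clearly $p$-irreducible and satisfies \eqref{eq:id}. Conversely, let $(W,d,\mu)$ have these two properties. Let $\mathcal P$ be the set of non-negative functions in $\B(W)\cap L^p(W)$.

We first show that there are a ball $B$ and constants $C$ and $A$ with
\begin{equation}\label{eq:defective}
\norm{v}_p\le CE(v)+A\norm{v}_{L^1(B)}\qquad\text{for all }v\in\mathcal P .
\end{equation}
If not, fix $z_0\in W$ and choose $v_n\in\mathcal P$, with upper gradients $g_n$, such that $\norm{v_n}_p=n$ and $\norm{g_n}_p+\norm{v_n}_{L^1(B(z_0,n))}\le2^{-n}$. The functions $u=\sum v_n$ and $\tilde u=\sum nv_n$ are integrable over balls. Both have the upper gradient $\sum ng_n+\infty\cdot\chi_N$, where $N$ is a Borel null set containing $\{\tilde u=\infty\}$. By \eqref{eq:id}, there are constants with $u-c\in L^p(W)$ and $\tilde u-\tilde c\in L^p(W)$.

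If $\mu(W)=\infty$, then $c\ge0$, and the inequality $\tilde u\ge m(u-\sum_{n<m}v_n)$ gives $\tilde c\ge mc$ for every $m$. So $c=0$. Whether $\mu(W)$ is finite or not, we conclude that $u\in L^p(W)$. This contradicts $\norm{u}_p\ge\norm{v_n}_p=n$, and \eqref{eq:defective} follows.

Suppose now that $W$ is not a Sobolev--Poincar\'e space. If $\mu(W)<\infty$, normalize so that $\mu(W)=1$. By Lemma~\ref{lem:bounded}, there are $u_n\in\B(W)$ with $\osc_Wu_n>nE(u_n)$. Subtract from $u_n$ a median if $\mu(W)=1$, and the constant given by \eqref{eq:id} if $\mu(W)=\infty$. Then normalize whichever of the positive and negative parts has the larger norm. This produces $v_n\in\mathcal P$ with
\[
\norm{v_n}_p=1,\qquad E(v_n)\to0,
\]
and with $\mu(\{v_n>0\})\le1/2$ in the case $\mu(W)=1$.

If a sequence in $N^{1,p}(W)$ converges weakly in $L^p(W)$ and its energies tend to zero, then its limit is constant. Indeed, Mazur's lemma and the completeness of $N^{1,p}(W)$ show that the limit has a representative of zero energy, and $W$ is $p$-irreducible. If $\mu(W)=\infty$, then since $p>1$, a subsequence of $(v_n)$ converges weakly to $0$. Along it $\norm{v_n}_{L^1(B)}\to0$, which contradicts \eqref{eq:defective}.

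It remains to treat $\mu(W)=1$, where we may take $B=W$ in \eqref{eq:defective}. Since $(v_n-M)_+\le M^{1-p}v_n^p$, inequality \eqref{eq:defective} lets us fix $M$ such that $\norm{(v_n-M)_+}_p\le1/2$ for large $n$. For such $n$, put
\[
w_n=\frac{\min\{v_n,M\}}{\norm{\min\{v_n,M\}}_p}.
\]
Then $0\le w_n\le2M$, $E(w_n)\to0$ and $E(w_n^p)\to0$. H\"older's inequality gives $\norm{w_n}_1\le\tau$, where $\tau=2^{1/p-1}<1$. After passing to a subsequence, $w_n$ and $w_n^p$ converge weak$^*$ in $L^\infty(W)$, and by the previous paragraph the limits are constants. The first is at most $\tau$, and the second equals $1$. For $v\in\mathcal P$ we therefore have
\[
\norm{vw_n}_p\to\norm{v}_p,\qquad\lim_{n\to\infty}\norm{vw_n}_1\le\tau\norm{v}_1,
\]
and
\[
E(vw_n)\le\norm{w_ng_v}_p+E(w_n)\sup v\to E(v).
\]
Applying \eqref{eq:defective} to $vw_n$ and letting $n\to\infty$, we see that \eqref{eq:defective} remains true with $\tau A$ in place of $A$. By iteration it holds with $A=0$. This is false for $v=1$, and the proof is complete.
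\end{proof}

\end{document}
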